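\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{\scshape Regularity for Degenerate Parabolic Systems of Differential Forms and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $du$ is H\"older continuous for weak solutions of
\[ \partial_t u=\delta\left(a(x,t)|du|^{p-2}du\right)+f, \]
for forms $u$ of every degree and all $p>2n/(n+2)$. The result holds up to the boundary of a $C^{1,\alpha}$ domain, with either $\nu\wedge u=0$ or $\nu\ip du=0$, and $a$ need only be H\"older continuous. The proof combines the Campanato method for Hodge type systems with intrinsic scaling. We deduce gradient regularity for the three-dimensional $p$-curl model of superconductivity, and large data regularity for Ladyzhenskaya's rotational modification of the Navier--Stokes equations.
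\end{abstract}

\section{Introduction}
The regularity theory of $p$-Laplace systems began in the setting of differential forms. Uhlenbeck \cite{Uh} proved for $p\ge2$ that a closed form $\omega$ with $\delta(|\omega|^{p-2}\omega)=0$ is H\"older continuous. Hamburger \cite{H1} extended this to $1<p<2$ and up to the boundary. Much less is known about the corresponding evolution of a $k$-form $u$,
\begin{equation}\label{intro}
\left\{\begin{gathered}
\partial_tu=\delta\left(a|du|^{p-2}du\right)+f\quad\text{in }\Omega\times(0,T),\\
\text{either }\ \nu\wedge u=0\ \text{ or }\ \nu\ip du=0\quad\text{on }\partial\Omega\times(0,T).
\end{gathered}\right.
\end{equation}
For $k=0$ this is the parabolic $p$-Laplace system. For $k=n-1$ the form $du$ solves the porous medium or fast diffusion equation. In these two degrees the H\"older continuity of $du$ is classical, see DiBenedetto--Friedman \cite{DF} and \cite{DB}. For $1\le k\le n-2$ it has, to our knowledge, remained open, even in the interior and even for vector fields in $\R^3$.

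In these degrees the system is not parabolic, even where $du\neq0$, since any closed form can be added to $u$. Moreover, flattening the boundary produces a matrix in front of $\partial_tu$ which is only H\"older continuous.

For linear elliptic systems with the same boundary conditions, Sil \cite{S1} showed that Campanato's method can replace potential theory and the verification of complementing conditions. He flattens the boundary by pullback, freezes the coefficients, and derives Caccioppoli inequalities from Gaffney's inequality. The degenerate operator $\delta(A\,d\,\cdot)$ is treated by completing it to an elliptic one of the form $\delta(A\,d\,\cdot)+B^Td\delta(B\,\cdot)$. We carry this scheme over to \eqref{intro}. The completed operator appears when we linearize the equation for $du$, and the boundary enters only through comparison with the frozen problem.

Our main results (Theorems \ref{interior} and \ref{global}) state that $du$ is H\"older continuous, in the interior and up to the boundary, for all $k$ and all $p>2n/(n+2)$. We assume that $\partial\Omega$ is $C^{1,\alpha}$, that $a$ is positive and H\"older continuous, and that $f\in L^l_tL^q_x$ with $2/l+n/q<1$. More general nonlinearities $\mu(|du|)du$ are allowed.

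We give two applications. The first concerns the $p$-curl system
\[ \partial_tH+\curl\left(a|\curl H|^{p-2}\curl H\right)=f,\qquad \dv H=0, \]
which models the magnetic field in a type-II superconductor. Weak solutions were constructed in \cite{Y1,YLZ}, and $C^{1,\alpha}$ regularity is known for the stationary problem \cite{Y2}. We obtain it for the evolution (Theorem \ref{pcurl}). The second concerns the system
\begin{equation}\label{lad}
\left\{\begin{gathered}
\partial_tu+(u\cdot\nabla)u+\curl\left[(\mu_0+\mu_1|\curl u|^{p-2})\curl u\right]+\nabla\pi=f,\\
\dv u=0
\end{gathered}\right.
\end{equation}
in three dimensions. With $p=4$ it is one of the modified Navier--Stokes systems for which Ladyzhenskaya \cite{La} proved global existence and uniqueness of weak solutions. We know of no earlier proof that its velocity gradient stays bounded. For $p\ge11/5$, the usual threshold for power-law fluids \cite{Li,MNRR}, and slip conditions, we show that regular data of any size produce a global solution with H\"older continuous gradient (Theorem \ref{slip}). Under the no-slip condition we prove interior regularity for $p\ge4$ (Theorem \ref{noslip}). Regularity at a no-slip wall is not addressed.

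Several other ingredients are borrowed. The computation in Theorem \ref{cacc1} is the parabolic version of Uhlenbeck's, and the reflection is as in \cite{H1}. Intrinsic cylinders and the alternative in Theorem \ref{alt} come from \cite{DF}. For $k=0$, boundary regularity was proved in \cite{CD}, and perturbation arguments for H\"older coefficients were developed in \cite{Mi,KM,BDGLS}; our use of two scales and of a priori bounded approximations follows these works. For forms, interior elliptic estimates with rough data are proved in \cite{S2}, and a different, normalized flow is studied in \cite{H2}.

\section{Notations}
Let $n\ge2$, $N\ge1$ and $0\le k\le n-1$. We refer to \cite{CDK} for exterior algebra.
\begin{itemize}
\item A $k$-form takes values in $\Lambda^k(\R^n)\otimes\R^N$. The interior product $x\ip$ is the adjoint of $x\wedge$. For $x,y\in\R^n$,
\begin{equation}\label{alg}
\langle x\wedge\xi,y\wedge\zeta\rangle+\langle y\ip\xi,x\ip\zeta\rangle=\langle x,y\rangle\langle\xi,\zeta\rangle .
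\end{equation}
\item We set $d=\sum e^i\wedge\partial_i$ and $\delta=\sum e^i\ip\partial_i$, so that $\delta$ is the formal adjoint of $-d$. For $\xi\in W^{1,2}$ and $\zeta\in W_0^{1,2}$ we have Gaffney's identity
\begin{equation}\label{gaff}
\int\langle d\xi,d\zeta\rangle+\langle\delta\xi,\delta\zeta\rangle=\int\langle\nabla\xi,\nabla\zeta\rangle .
\end{equation}
\item For $z=(x,t)$ we write $Q_r(z)=B_r(x)\times(t-r^2,t]$ and $\cC_r(z)=Q_r(z)\cap(\Omega\times\R)$. We omit $z$ when it is the origin. On space-time sets, $C^\sigma$ refers to the distance $|x-x'|+|t-t'|^{1/2}$.
\item $X_N^p(D)$ is the space of $k$-forms $u\in L^2(D)$ with $du\in L^p(D)$. The subspace $X_T^p(D)$ consists of those $u$ whose extension by zero has exterior derivative in $L^p(\R^n)$; this is the condition $\nu\wedge u=0$. The letter $X$ stands for either space. If $D$ is bounded and Lipschitz and $p\le2$, then localization, translation and mollification show that $C^\infty(\overline D)$ is dense in $X_N^p$ and $C_c^\infty(D)$ is dense in $X_T^p$.
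\end{itemize}

\begin{definition}
Let $\Gamma\ge2$. A positive function $\mu\in C^1(0,\infty)$ belongs to $\mathcal M_\Gamma$ if $\theta(s)=s\mu'(s)/\mu(s)$ is locally Lipschitz and
\[ \Gamma^{-1}-1\le\theta\le\Gamma,\qquad |s\theta'|\le\Gamma . \]
We call $\mu$ \textbf{regular} if it is bounded above and below by positive constants and is constant for large $s$. We call it \textbf{normalized} if it is regular, $\mu(1)=1$, and $\mu$ is constant on $[2,\infty)$.
\end{definition}
We put $S(\xi)=\mu(|\xi|)\xi$, $V(\xi)=\mu(|\xi|)^{1/2}\xi$ and $\varphi(s)=\mu(s)s^2$. For $\lambda\ge1$ we have $\lambda^{1/\Gamma-1}\le\mu(\lambda s)/\mu(s)\le\lambda^\Gamma$. The matrix $DS(\xi)$ is symmetric with eigenvalues in $[\mu/\Gamma,(1+\Gamma)\mu]$. With constants depending on $\Gamma$ (see \cite{DE}),
\begin{equation}\label{mono}
\begin{gathered}
\langle S(\xi)-S(\zeta),\xi-\zeta\rangle\approx|V(\xi)-V(\zeta)|^2\approx\mu(|\xi|+|\zeta|)|\xi-\zeta|^2,\\
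|S(\xi)-S(\zeta)|\le C\mu(|\xi|+|\zeta|)|\xi-\zeta| .
\end{gathered}
\end{equation}
Let $\chi(s)=\min\{1,(2-s)_+\}$. The truncation $\mu^L$ is the function which agrees with $\mu$ at $L$ and has $\theta(s)\chi(s/L)$ in place of $\theta$. For $L\ge1$ we define $\mu_L$ likewise with $\theta(s)\chi(s/L)\chi(1/(Ls))$. Both belong to $\mathcal M_{3\Gamma}$ and are constant on $[2L,\infty)$. Moreover $\mu^L=\mu$ on $(0,L]$, $\mu_L=\mu$ on $[1/L,L]$, and $\mu_L$ is regular.

We study the system
\begin{equation}\label{eq}
\partial_tu=\delta\left(aS(du)\right)+f
\end{equation}
under the standing assumptions
\[ \mu\in\mathcal M_\Gamma,\quad \Gamma^{-1}\le a\le\Gamma,\quad a\in C^\alpha,\quad f\in L^l_tL^q_x,\quad \tfrac2l+\tfrac nq<1, \]
where $l,q\le\infty$ and $0<\alpha<1$. Decreasing $\alpha$, we assume $\alpha\le1-2/l-n/q$. We always write $\omega=du$.

\begin{definition}
(i) Suppose $\mu(s)\approx s^{p-2}$ for $s\ge1$. A \textbf{weak solution} with initial value $u_0\in L^2(\Omega)$ is a form $u\in L^\infty(0,T;L^2)\cap L^p(0,T;X^p(\Omega))$ with
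\[ \iint-\langle u,\partial_t\phi\rangle+a\langle S(du),d\phi\rangle-\langle f,\phi\rangle=\int_\Omega\langle u_0,\phi(0)\rangle \]
for all $\phi\in C^1([0,T];X^p(\Omega))$ with $\phi(T)=0$. The choice $X=X_T$ gives the condition $\nu\wedge u=0$, and $X=X_N$ gives $\nu\ip du=0$.

(ii) Let $\mu$ be regular. A \textbf{local solution} in $(\Omega\cap B)\times I$ is a form with $u,du\in L^2$ such that $\eta u(t)\in X^2(\Omega)$ for all $\eta\in C_c^\infty(B)$ and almost all $t$, and such that \eqref{eq} holds when tested with elements of $X^2(\Omega)$ supported in $B$.
\end{definition}

\section{Boundary estimates}\label{sec3}
In this section $\mu$ is regular, so $S$ is Lipschitz and strongly monotone. This is used only qualitatively. The constants $c,C$ depend on $n,N,\Gamma,\alpha,l,q$, and $C_K$ depends also on $K$ and increases with it. The letter $a_0$ denotes a constant in $[\Gamma^{-1},\Gamma]$.

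\subsection{Preliminary lemmas}
We use three classical facts.
\begin{itemize}
\item[(F1)] \cite{Li} Let $Y$ be a separable Hilbert space embedded in $L^2$. Let $\mathcal A(t):Y\to Y^*$ be measurable in $t$ and uniformly Lipschitz, with $\mathcal A(t)0=0$, and let $\mathcal A(t)+\lambda\,\mathrm{id}$ be uniformly strongly monotone for some $\lambda$. Then $w'+\mathcal A(t)w=g\in L^2(I;Y^*)$ has a unique solution $w\in L^2(I;Y)$ for each initial value in the $L^2$ closure of $Y$, and $w$ may be used as a test function.
\item[(F2)] \cite{Tr} Let $w\ge0$ be a weak supersolution in $Q_{3/4}$ of $\partial_tw=\dv(\mathbf a\nabla w)$, with $\mathbf a$ measurable, bounded and uniformly elliptic. For $\rho<1/4$, the integral of $w$ over $B_{1/2}\times(-1/4,-2\rho^2)$ is at most $C(\rho)\operatorname{ess\,inf}_{Q_\rho}w$.
\item[(F3)] \cite{DP} Suppose that for all $z\in\cC_{1/2}$ and all small $r$ we have $|\cC_r(z)|\ge cr^{n+2}$ and $\inf_\xi\fint_{\cC_r(z)}|\omega-\xi|^2\le Cr^{2\sigma}$. Then $\omega\in C^\sigma(\cC_{1/4})$, with the corresponding bound.
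\end{itemize}

\begin{lemma}\label{time}
Let $u$ be a local solution of $\partial_tu=a_0\delta S(du)$ in $\cC_1$, and let $\rho<1$. Then
\[ \iint_{\cC_\rho}|\partial_tu|^2\le C(\rho)\iint_{\cC_1}|S(\omega)|^2+\varphi(|\omega|). \]
If $B_1\subset\Omega$, then also $\nabla\omega\in L^2(Q_\rho)$.
\end{lemma}
\begin{proof}
We use the standard exponential mollification in time. Let $\tau\partial_tu^\tau+u^\tau=u$ with $u^\tau(-1)=0$, and put $y=u-u^\tau=\tau\partial_tu^\tau$. Then $\partial_ty+y/\tau=\partial_tu$. We test with $\eta^2y/\tau$, where $\eta\in C_c^\infty(B_1\times(-1,0])$. Let $W(\xi)=\int_0^{|\xi|}\mu(s)s\,ds\le\varphi(|\xi|)$ and $\omega^\tau=du^\tau$. By monotonicity,
\[ \langle S(\omega),dy/\tau\rangle\ge\langle S(\omega^\tau),\partial_t\omega^\tau\rangle=\partial_tW(\omega^\tau). \]
Dropping the nonnegative terms at $t=0$, we obtain
\[ \iint\eta^2|\partial_tu^\tau|^2\le C\iint\eta|\partial_tu^\tau|\left(|y|+|S(\omega)|\right)+W(\omega^\tau). \]
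Since $y\to0$ and $\omega^\tau\to\omega$ in $L^2$ as $\tau\to0$, the estimate follows.

For the second claim fix $t$ and a ball $B\Subset B_1$. Write $\omega(t)=dv$ in $B$ with $\delta v=0$ and $\|v\|_{W^{1,2}}\le C\|\omega(t)\|_{L^2}$. Test $a_0\delta S(dv)=\partial_tu$ with $D_{-h}(\eta^2D_hv)$, where $D_h$ is a difference quotient and $\eta\in C_c^\infty(B)$. By \eqref{gaff},
\[ \|\nabla(\eta^2D_hv)\|_{L^2}\le C\|\eta D_h\omega\|_{L^2}+C\|\nabla v\|_{L^2}. \]
Strong monotonicity therefore bounds $\|\eta D_h\omega\|_{L^2}$ by a multiple, depending on $\mu$ and $\eta$, of $\|\omega(t)\|_{L^2(B)}+\|\partial_tu(t)\|_{L^2(B)}$.
\end{proof}

\begin{lemma}[comparison lemma]\label{comp}
Let $\mu$ be normalized, let $D\times I\subset Q_1$, and let $Y$ be a closed subspace of $X_N^2(D)$. Suppose that $u,du\in L^2(D\times I)$ and that
\[ \partial_tu=a_0\delta S(du)+h+\delta H \]
holds when tested with $Y$, where $e=\|h\|_{L^2}+\|H\|_{L^2}\le1$. Then there is $w\in L^2(I;Y)$ such that $u+w$ solves the same system with $h=H=0$, and
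\[ \|dw\|_{L^2}\le Ce^\vartheta,\qquad\vartheta=1/(2+\Gamma). \]
\end{lemma}
\begin{proof}
By (F1) we solve $\partial_tw=a_0\delta(S(\omega+dw)-S(\omega))-h-\delta H$ with zero initial value. Put $J=\iint\langle S(\omega+dw)-S(\omega),dw\rangle$. Testing with $w$ gives $J\le C(e^2+e\|dw\|_{L^2})$. Since $\mu(s)\ge c\min\{1,s^\Gamma\}$, \eqref{mono} gives
\[ \|dw\|_{L^2}^2\le C\tau^2+C\tau^{-\Gamma}J\qquad\text{for }0<\tau\le1 . \]
The choice $\tau=1$ yields $\|dw\|_{L^2}\le C$, and so $J\le Ce$. Now take $\tau=e^\vartheta$.
\end{proof}

\subsection{Estimates for the constant coefficient operator}
Until Theorem \ref{frozen} we assume that $\mu(1)=1$ and that $\partial_tu=\delta S(du)$ in $Q_1\subset\Omega\times\R$. We write $s=|\omega|$, $S=S(\omega)$, $V=V(\omega)$, and
\[ (\omega)_r=\fint_{Q_r}\omega,\qquad\Psi(r)=\fint_{Q_r}|\omega-(\omega)_r|^2 . \]
We have $d\omega=0$ and $\partial_t\omega=d\delta S$. By Lemma \ref{time} and \eqref{gaff}, for compactly supported $\zeta\in W^{1,2}(B_1)$,
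\begin{equation}\label{star}
\langle\partial_t\omega,\zeta\rangle+\int\langle\nabla S,\nabla\zeta\rangle-\langle dS,d\zeta\rangle=0 .
\end{equation}

\subsubsection{Caccioppoli inequalities}
For $b>0$ let $g_b(s)=\min\{(s-b)_+,1\}$ and $G_b(s)=\int_0^sg_b(\tau)\tau\,d\tau$. Where $s>0$, define a symmetric matrix $\mathbf a$ by
\[ \langle\mathbf ax,y\rangle=\mu(s)\left(\langle x,y\rangle+\theta(s)s^{-2}\langle x\ip\omega,y\ip\omega\rangle\right). \]
By \eqref{alg}, its eigenvalues lie in $[\mu/\Gamma,(1+\Gamma)\mu]$.

\begin{theorem}\label{cacc1}
For every nonnegative $\phi\in C_c^\infty(B_1\times(-1,0])$,
\[ \iint-G_b\partial_t\phi+\langle\mathbf a\nabla G_b,\nabla\phi\rangle+\frac{\mu\phi}{\Gamma}\left(g_b|\nabla\omega|^2+sg_b'|\nabla s|^2\right)\le0, \]
where $\mu$, $g_b$, $g_b'$ and $G_b$ are evaluated at $s=|\omega|$.
\end{theorem}
\begin{proof}
Take $\zeta=\psi\omega$ in \eqref{star}, with $\psi=\phi g_b(s)$. As $\omega$ is closed, $dS=d\mu\wedge\omega$ and $d\zeta=d\psi\wedge\omega$. Hence, by \eqref{alg},
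\begin{align*}
\langle\nabla S,\nabla\zeta\rangle&=\mu\psi|\nabla\omega|^2+\psi s\nabla\mu\cdot\nabla s+\mu s\nabla s\cdot\nabla\psi+s^2\nabla\mu\cdot\nabla\psi,\\
\langle dS,d\zeta\rangle&=s^2\nabla\mu\cdot\nabla\psi-\langle\nabla\mu\ip\omega,\nabla\psi\ip\omega\rangle .
\end{align*}
Since $s\nabla\mu=\theta\mu\nabla s$, the difference of these expressions is
\[ \mu\psi\left(|\nabla\omega|^2+\theta|\nabla s|^2\right)+s\langle\mathbf a\nabla s,\nabla\psi\rangle . \]
The bracket is at least $|\nabla\omega|^2/\Gamma$, because $|\nabla s|\le|\nabla\omega|$. The last term equals $\langle\mathbf a\nabla G_b,\nabla\phi\rangle+\phi sg_b'\langle\mathbf a\nabla s,\nabla s\rangle$. Finally, $\xi\mapsto g_b(|\xi|)\xi$ is Lipschitz and is the gradient of $G_b(|\xi|)$. So the time integral of $\langle\partial_t\omega,\zeta\rangle$ equals $-\iint G_b\partial_t\phi$ plus a nonnegative term at $t=0$.
\end{proof}

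\begin{theorem}\label{cacc2}
Suppose $|\omega|\le1$ in $Q_1$, and let $\xi$ be a constant form with $1/2\le|\xi|\le1$. Then
\[ \iint_{Q_{1/2}}|\omega-\xi|^{2+4/n}\le C\Big(\iint_{Q_1}|\omega-\xi|^2\Big)^{1+2/n}. \]
\end{theorem}
\begin{proof}
Let $\eta\in C_c^\infty(B_1\times(-1,0])$ equal $1$ on $Q_{1/2}$, and take $\zeta=\eta^2(\omega-\xi)$ in \eqref{star}. Then $d\zeta=d\eta^2\wedge(\omega-\xi)$, and $\langle\nabla S,\nabla\omega\rangle\approx\mu|\nabla\omega|^2\approx|\nabla V|^2$. The remaining spatial terms have the form
\[ \int\mathsf b(\nabla S,\nabla\eta^2,\omega-\xi), \]
with a fixed trilinear form $\mathsf b$. Split $S=S_1+S_2$ with $S_2=\chi(8s)S$.

The part $S_1$ vanishes for $s\le1/8$, so $|\nabla S_1|\le C|\nabla V|$. In the term with $S_2$ we integrate by parts, which bounds it by $C\int|S_2|(|\omega-\xi|+\eta|\nabla\omega|)$. Where $S_2\ne0$ we have $|\omega-\xi|\ge1/4$, $|S_2|\le1$ and $|S_2||\nabla\omega|\le C|V||\nabla V|\le C|\nabla V|$. Both terms are thus at most $C\int\eta|\nabla V||\omega-\xi|+|\omega-\xi|^2$. Young's inequality gives
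\[ \sup_t\int\eta^2|\omega-\xi|^2+\iint\eta^2|\nabla V|^2\le C\iint_{Q_1}|\omega-\xi|^2 . \]
By \eqref{mono}, $v=\eta(V-V(\xi))$ satisfies $|v|\approx\eta|\omega-\xi|$. We conclude with the Sobolev inequality $\iint|v|^{2+4/n}\le C(\sup_t\int|v|^2)^{2/n}\iint|\nabla v|^2$.
\end{proof}

\subsubsection{Decay estimates}
\begin{theorem}\label{decay}
There is $\Psi_*>0$ with the following property. If $|\omega|\le1$ in $Q_1$, $|(\omega)_1|\ge3/4$ and $\Psi(1)\le\Psi_*$, then $\Psi(r)\le Cr$ for $0<r\le1$.
\end{theorem}
\begin{proof}
Suppose first only that $\xi=(\omega)_1$ satisfies $|\xi|\ge1/2$. Let $A=DS(\xi)$ and $R=S-S(\xi)-A(\omega-\xi)$. Then $|R|\le C|\omega-\xi|^2$. Since $4\ge2+4/n$, Theorem \ref{cacc2} gives $\|R\|_{L^2(Q_{1/2})}^2\le C\Psi(1)^{1+2/n}$.

By (F1) with $Y=X_T^2(B_{1/2})$, we solve $\partial_tw=\delta(A\,dw+R)$ in $Q_{1/2}$ with zero initial value. Then $\|dw\|_{L^2}\le C\|R\|_{L^2}$. The form $\zeta=\omega-\xi-dw$ is closed and satisfies $\partial_t\zeta=d\delta(A\zeta)$. Therefore
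\begin{equation}\label{completed}
A\partial_t\zeta=\delta d\zeta+A\,d\delta(A\zeta).
\end{equation}
The right side is the operator of \cite{S1} with $B=A$, and it is strongly elliptic (compare the ellipticity lemma there). Indeed, for a unit vector $e$ and a constant form $y$, \eqref{alg} gives
\[ c|y|^2\le\langle Ay,y\rangle\le C|y|\left(|e\wedge y|+|e\ip Ay|\right). \]
Thus \eqref{completed} is a strongly parabolic system with constant coefficients for $A^{1/2}\zeta$. Its interior estimates give
\[ \sup_{Q_{1/4}}\left(|\nabla\zeta|^2+|\partial_t\zeta|^2\right)\le C\|\zeta\|_{L^2(Q_{1/2})}^2\le C\Psi(1). \]
Hence, for $\rho\le1/4$,
\begin{equation}\label{onedecay}
\Psi(\rho)\le C\left(\rho^2+\rho^{-n-2}\Psi(1)^{2/n}\right)\Psi(1).
\end{equation}
Fix $\rho$, and then $\Psi_*$, so small that $C(\rho^2+\rho^{-n-2}\Psi_*^{2/n})\le\rho$ and
\[ \sum_{j\ge0}\rho^{-(n+2)/2}(\rho^j\Psi_*)^{1/2}\le\tfrac14 . \]
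We have $|(\omega)_{\rho^{j+1}}-(\omega)_{\rho^j}|\le\rho^{-(n+2)/2}\Psi(\rho^j)^{1/2}$. By induction and the rescaled form of \eqref{onedecay}, $|(\omega)_{\rho^j}|\ge1/2$ and $\Psi(\rho^j)\le\rho^j\Psi_*$ for all $j$.
\end{proof}

\begin{theorem}\label{alt}
There are $\lambda\in[1/2,1)$ and $\rho_1\in(0,1/4)$ such that, if $|\omega|\le1$ in $Q_1$, then either $|\omega|\le\lambda$ in $Q_{\rho_1}$, or $\Psi(r)\le Cr$ for $0<r\le1$.
\end{theorem}
\begin{proof}
Let $\kappa\in(0,1/4)$ be fixed below, and let $E=\{s\le1-\kappa\}\cap Q_{1/2}$.

\emph{Case 1: $|E|\le\kappa$.} Apply Theorem \ref{cacc1} with $1/2\le b<1$ and $\phi=\eta^2$. We have $G_b\le(1-b)^2$ and $|\nabla G_b|\le(1-b)g_b'|\nabla s|$, and $\mu\approx1$ on $\{s>b\}$. By Young's inequality,
\[ \iint_{Q_{1/2}}(s-b)_+|\nabla\omega|^2\le C(1-b)^2 . \]
The choices $b=1/2$ and $b=1-2\kappa$ give
\[ \iint_{Q_{1/2}\cap\{s\ge5/8\}}|\nabla\omega|^2\le C,\qquad\iint_{Q_{1/2}\setminus E}|\nabla\omega|^2\le C\kappa . \]
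The form $\widetilde\omega=\min\{1,(8s-5)_+\}\omega$ equals $\omega$ on $Q_{1/2}\setminus E$. By the Cauchy--Schwarz inequality on $E$ and on its complement, $\iint_{Q_{1/2}}|\nabla\widetilde\omega|\le C\sqrt\kappa$.

Fix a nonnegative $\phi_0\in C_c^\infty(B_{1/2})$ of integral one, and set $\bar\omega(t)=\int\phi_0\omega$. Poincar\'e's inequality on time slices gives $\iint_{Q_{1/2}}|\omega-\bar\omega(t)|\le C\sqrt\kappa$. The equation $\partial_t\omega=d\delta(S-S(\bar\omega))$ and \eqref{mono} give
\[ \int_{-1/4}^0|\bar\omega'|\le C\iint_{Q_{1/2}}|S-S(\bar\omega)|\le C|E|+C\iint_{Q_{1/2}}|\omega-\bar\omega|\le C\sqrt\kappa . \]
Hence $\Psi(1/2)\le C\sqrt\kappa$ and $|(\omega)_{1/2}|\ge1-C\kappa^{1/4}$. We fix $\kappa$ so small that Theorem \ref{decay} applies in $Q_{1/2}$. This gives the second alternative.

\emph{Case 2: $|E|>\kappa$.} Replace $\mathbf a$ by the identity on $\{s\le1/2\}$. By Theorem \ref{cacc1}, $w=G_{1/2}(1)-G_{1/2}(s)$ is a nonnegative supersolution of a uniformly parabolic equation, and $w\ge c\kappa$ on $E$. For $\rho_1$ small, the part of $E$ in $\{t<-2\rho_1^2\}$ has measure at least $\kappa/2$. By (F2), $1-s\ge w\ge c(\kappa)$ in $Q_{\rho_1}$.
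\end{proof}

\subsubsection{H\"older estimates}
\begin{theorem}\label{frozen}
There is $\beta\in(0,1)$ with the following property. Let $\mu$ be normalized, let $\partial_tu=a_0\delta S(du)$ in $Q_1$, and let $\|\omega\|_{L^2(Q_1)}\le K$. Then $\|\omega\|_{C^\beta(Q_{1/2})}\le C_K$.
\end{theorem}
\begin{proof}
Rescaling time and covering by smaller cylinders, we may take $a_0=1$. On $\{s>2\}$ we have $\mathbf a=\mu(2)I$. By Theorem \ref{cacc1}, $G_2(s)$ is a distributional subsolution of a heat equation. As $s^2-9\le2G_2(s)\le s^2$, the mean value inequality gives $|\omega|\le C_K$ in $Q_{3/4}$.

The change of variables
\begin{equation}\label{scale}
\widetilde u(x,t)=\frac1{rM}\,u\Big(x_0+rx,\ t_0+\frac{r^2t}{\mu(M)}\Big)
\end{equation}
replaces $\omega$ by $\omega/M$ and $\mu$ by $\mu(M\,\cdot)/\mu(M)\in\mathcal M_\Gamma$. For $M\ge1$ we have $\mu(M)\approx1$. By (F3) and a covering argument, it is enough to prove $\Psi(r)\le Cr^{2\beta}$ when $\mu$ is regular, $\mu(1)=1$ and $|\omega|\le1$ in $Q_1$.

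Put $M_j=\lambda^j$, $r_j=(2^{-\Gamma}\rho_1)^j$ and $Q^j=B_{r_j}\times(-r_j^2/\mu(M_j),0]$. Since $\mu(M_j)\le2^\Gamma\mu(M_{j+1})$, the cylinder $Q^{j+1}$ lies in the parabolic dilate of $Q^j$ by the factor $\rho_1$. Apply Theorem \ref{alt} in $Q^0,Q^1,\dots$, rescaled by \eqref{scale}. Let $J\le\infty$ be the first index at which the second alternative holds. Then $|\omega|\le M_j$ in $Q^j$ for $j\le J$.

As $\mu(M_j)\le M_j^{-1}$, there is a constant $m$ with $Q^j\supset Q_{M_j^m}$ for all $j$. Put $M=M_J$, with $M=0$ if $J=\infty$. If $r\ge M^m$, take the largest $j$ with $M_j^m\ge r$. This gives $|\omega|\le2r^{1/m}$ in $Q_r$.

If $r<M^m$, then $Q_r$ lies in the dilate of $Q^J$ by the factor $rM^{-m}$, and the ratio of their volumes is at most $M^{-m(n+2)}$. The second alternative and the bound $|\omega|\le M$ give
\[ \Psi(r)\le\min\left\{M^2,\ CrM^{-m(n+3)}\right\}\le Cr^{2/(2+m(n+3))}.\qedhere \]
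\end{proof}

\subsection{Schauder estimates}
Let $0\in\overline\Omega$. We say that $(H_\eps)$ holds if $[a]_{C^\alpha(\cC_1)}\le\eps$, $\|f\|_{L^lL^q(\cC_1)}\le\eps$, and the boundary is flat in the following sense. For each $y\in\partial\Omega\cap B_1$, in suitable Cartesian coordinates centered at $y$,
\[ \Omega\cap B_2=\{x\in B_2:x_n>\gamma(x')\},\qquad\gamma(0)=0,\quad\nabla\gamma(0)=0,\quad[\nabla\gamma]_{C^\alpha}\le\eps . \]
After the parabolic rescaling of $\cC_r(z)\subset\cC_1$ to unit size, $(H_{\eps r^\alpha})$ holds and $\mu$ is unchanged.

\begin{lemma}\label{step}
For each $K$ there is $\eps_1(K)>0$ with the following property. Let $\mu$ be normalized and let $(H_\eps)$ hold with $\eps\le\eps_1(K)$. Let $u$ be a local solution of \eqref{eq} in $\cC_1$ with $\fint_{\cC_1}|\omega|^2\le K^2$. Then there is a constant form $\xi$ with $|\xi|\le C_K$ and
\begin{equation}\label{twoscale}
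\Big(\fint_{\cC_r}|\omega-\xi|^2\Big)^{1/2}\le C_K\left(r^\beta+r^{-(n+2)/2}\eps^\vartheta\right)\qquad\text{for }0<r\le1 .
\end{equation}
\end{lemma}
\begin{proof}
It suffices to treat $r\le1/32$. Note that $|S(\omega)|\le C(1+|\omega|)$. Apply Lemma \ref{comp} with $a_0=a(0)$, $h=f$ and $H=(a-a_0)S(\omega)$, taking for $Y$ the closure of the test forms supported in $B_1$. We obtain a local solution $v$ of $\partial_tv=a_0\delta S(dv)$ in $\cC_1$ with $\|dv-\omega\|_{L^2}\le C_K\eps^\vartheta$. If $B_{1/16}\subset\Omega$, then Theorem \ref{frozen} in $Q_{1/16}$ gives \eqref{twoscale} with $\xi=dv(0)$.

Otherwise choose $y\in\partial\Omega$ with $|y|\le1/16$. By Lemma \ref{time}, $\|\partial_tv\|_{L^2(\cC_{3/4})}\le C_K$. Apply Lemma \ref{flat} of the appendix in the coordinates centered at $y$. It gives a form $\widetilde v$ on $Q_{1/2}$ which solves the system of Lemma \ref{comp} with $\|h\|_{L^2}+\|H\|_{L^2}\le C_K\eps$. A second use of Lemma \ref{comp}, with $Y=X_T^2(B_{1/2})$, gives a solution $\bar v$ of the homogeneous system in $Q_{1/2}$. On the upper half of $Q_{1/2}$,
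\[ \|\omega\circ\Phi-d\bar v\|_{L^2}\le C_K\eps^\vartheta . \]
By Theorem \ref{frozen}, $\|d\bar v\|_{C^\beta(Q_{1/4})}\le C_K$. The bi-Lipschitz map $\Phi^{-1}$ sends the original cylinder $\cC_{1/32}$ into $Q_{1/4}$. We take for $\xi$ the value of $d\bar v\circ\Phi^{-1}$ at its vertex.
\end{proof}

\begin{theorem}\label{epsreg}
There are $\eps_0>0$ and $\sigma\in(0,\alpha]$ with the following property. Let $\mu$ be normalized, let $(H_{\eps_0})$ hold, and let $u$ be a local solution of \eqref{eq} in $\cC_1$ with $\fint_{\cC_1}|\omega|^2\le1$. Then $\|\omega\|_{C^\sigma(\cC_{1/4})}\le C$.
\end{theorem}
\begin{proof}
Fix $z\in\cC_{1/2}$ and put $E(r)=(\fint_{\cC_r(z)}|\omega|^2)^{1/2}$. Then $E(1/2)\le K_0$ for a constant $K_0$. Let $K=K_0+C_{K_0}+3$, and choose $\rho\in(0,1/2)$ with $C_K\rho^\beta\le1$. Here $C_{K_0}$ and $C_K$ are the constants of Lemma \ref{step}. Put $r_j=\rho^j/2$ and $e_j=(\eps_0r_j^\alpha)^\vartheta$. Whenever $E(r_j)\le K$, let $\xi_j$ be given by Lemma \ref{step} in $\cC_{r_j}(z)$. For $j=0$ we use the lemma with $K_0$, so that $|\xi_0|\le C_{K_0}$.

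We claim that $E(r_j)\le K$ and $|\xi_j|\le C_{K_0}+1$ for all $j$, if $\eps_0$ is small. Suppose this holds up to the index $j$. By \eqref{twoscale},
\[ E(r_{j+1})\le|\xi_j|+1+C_K\rho^{-(n+2)/2}e_j\le K . \]
Next, apply \eqref{twoscale} to both $\xi_j$ and $\xi_{j+1}$ on $\cC_{\tau r_{j+1}}(z)$, with $\tau=e_j^{1/(n+2)}$. This gives
\[ |\xi_{j+1}-\xi_j|\le C\left(\tau^\beta+\tau^{-(n+2)/2}e_j\right)\le Ce_j^{\beta/(n+2)} . \]
The sum of the right sides over all $j$ is at most $1$ for small $\eps_0$. The claim follows.

Hence $E(R)\le C$ for all $R\le1/2$. After decreasing $\eps_0$, Lemma \ref{step} applies in every $\cC_R(z)$. Use it with $r=R^{1+\kappa}$ and $\kappa=\alpha\vartheta/(n+2)$ to obtain
\[ \inf_\xi\Big(\fint_{\cC_r(z)}|\omega-\xi|^2\Big)^{1/2}\le C\left(R^{\kappa\beta}+R^{\alpha\vartheta/2}\right)\le Cr^\sigma . \]
Now (F3) completes the proof.
\end{proof}

We restate this for the intrinsic cylinders
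\[ \cC_r^M(z_0)=(\Omega\cap B_r(x_0))\times\left(t_0-r^2/\mu(M),\,t_0\right],\qquad x_0\in\overline\Omega . \]
From now on $\eps_0$ and $\sigma$ are those of the class $\mathcal M_{3\Gamma}$.

\begin{corollary}\label{intr}
Let $\Omega$ be a bounded $C^{1,\alpha}$ domain and let $\mu$ be regular. There is $r_0>0$, depending only on $\eps_0$, $\Omega$ and $[a]_{C^\alpha}$, such that the following holds. Let $u$ be a local solution of \eqref{eq} in $\cC_r^M(z_0)$, with $|\omega|\le M$ there, and suppose that
\begin{equation}\label{small}
r+r\mu(M)^{-1/2}\le r_0,\qquad r^{1-\frac2l-\frac nq}\mu(M)^{\frac1l-1}M^{-1}\|f\|_{L^lL^q(\cC_r^M(z_0))}\le\eps_0 .
\end{equation}
\begin{itemize}
\item[(i)] The form $\widetilde u$ in \eqref{scale} satisfies $\|d\widetilde u\|_{C^\sigma(\cC_{1/4})}\le C$.
\item[(ii)] If $|\omega(z_0)|\ge M/2$, then $\iint_{\cC_r^M(z_0)}\varphi(|\omega|)\ge cM^2r^{n+2}$.
\end{itemize}
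Moreover, for every local solution, bounded or not, $\omega$ is continuous up to $\partial\Omega$ and up to the final time.
\end{corollary}
\begin{proof}
Since $|\omega|\le M$, we may replace $\mu$ by $\mu^M$. After \eqref{scale} this function is normalized, the force is $rf/(M\mu(M))$, and \eqref{small} gives $(H_{\eps_0})$. So (i) is Theorem \ref{epsreg}. In (ii), part (i) gives $|\omega|\ge M/4$ on $\cC_{cr}^M(z_0)$, a set of measure at least $cr^{n+2}/\mu(M)$.

For the last claim, note that $\mu(M)$ does not depend on $M$ for large $M$. Fix $r$ small and take $M$ large. Then the rescaled $\mu$ is normalized, \eqref{small} holds, and $\fint|d\widetilde u|^2\le1$. Thus Theorem \ref{epsreg} applies.
\end{proof}

\section{Main theorems}
We now drop the assumption that $\mu$ is regular. In addition to the standing assumptions, we suppose that
\begin{equation}\label{growth}
\Gamma^{-1}s^{p-2}\le\mu(s)\le\Gamma s^{p-2}\quad\text{for }s\ge1,\qquad p>\frac{2n}{n+2} .
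\end{equation}
This covers $s^{p-2}$, $(1+s^2)^{(p-2)/2}$ and, for $p\ge2$, $\mu_0+\mu_1s^{p-2}$. The exponent $\sigma>0$ below depends only on $n,N,\Gamma,\alpha,l,q$.

\begin{theorem}\label{interior}
Let $\Omega\subset\R^n$ be open. Let $u$ be a distributional solution of \eqref{eq} in $\Omega\times(0,T)$ with $u\in L^2_{\rm loc}$ and $du\in L^p_{\rm loc}$. Then $du\in C^\sigma_{\rm loc}(\Omega\times(0,T))$.
\end{theorem}

\begin{theorem}\label{global}
Let $\Omega$ be a bounded $C^{1,\alpha}$ domain and $u_0\in L^2(\Omega)$. For each of the boundary conditions $\nu\wedge u=0$ and $\nu\ip du=0$, the system \eqref{eq} has a unique weak solution. For every $\tau>0$ it satisfies
\[ \|du\|_{C^\sigma(\overline\Omega\times[\tau,T])}\le C, \]
where $C$ depends only on $n,N,\Gamma,p,\alpha,l,q,\Omega,T,\tau$ and on $[a]_{C^\alpha}$, $\|u_0\|_{L^2}$ and $\|f\|_{L^lL^q}$.
\end{theorem}

\begin{remark}
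(i) The threshold in \eqref{growth} cannot be lowered. Let $n\ge3$, $k=n-1$, $\mu(s)=s^{p-2}$ and $1<p<2n/(n+2)$. The classical singular solution of the fast diffusion equation,
\[ *du=\left(c\,(T-t)|x|^{-2}\right)^{1/(2-p)},\qquad c=2(p-1)\left(n-\tfrac2{2-p}\right), \]
is unbounded, although $u\in L^2_{\rm loc}$ and $du\in L^p_{\rm loc}$.

(ii) If $du$ is known to be locally bounded, then it is locally H\"older continuous for every $p>1$. Indeed, we may replace $\mu$ by some $\mu^L$, which has the growth \eqref{growth} with $p=2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{global}]
We divide the proof into three steps. Put $p_0=\min\{p,2\}$ and $p_1=\max\{p,2\}$.

\emph{Step 1 (Approximation).} Let $S_L$ and $\varphi_L$ correspond to $\mu_L$. For $s\ge1$ we have $\mu_L(s)\approx\min\{s,L\}^{p-2}$. Hence, uniformly in $L$,
\begin{equation}\label{unif}
|\xi|^{p_0}+|S_L(\xi)|^{p_1'}\le C\left(1+\varphi_L(|\xi|)\right).
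\end{equation}
By (F1), the problem with $S_L$ has a solution $u_L\in L^2(0,T;X^2)$. Put $\omega_L=du_L$. Testing with $u_L$ gives
\begin{equation}\label{energy}
\sup_t\|u_L\|_{L^2}^2+\iint\varphi_L(|\omega_L|)\le\mathcal E,
\end{equation}
with $\mathcal E$ independent of $L$. By Corollary \ref{intr}, $\omega_L$ is continuous on $\overline\Omega\times(0,T]$.

\emph{Step 2 (Uniform bound).} Let
\[ \lambda_0=2-\tfrac12(2-p_0)(n+2),\qquad m=(n+2)/\lambda_0 . \]
The condition on $p$ says exactly that $\lambda_0>0$. Let $\ell(x,t)=\min\{1,(t-\tau/2)^{1/2}\}$, and let $z_0$ maximize $\ell^m|\omega_L|$ on $\overline\Omega\times[\tau/2,T]$. We may assume that the maximum is positive. Put $\ell_0=\ell(z_0)$ and $M=2|\omega_L(z_0)|$.

The function $\ell$ is $1$-Lipschitz for the parabolic distance. So there is $c_1\le r_0/2$, independent of $L$, such that $\ell\ge2^{-1/m}\ell_0$ on $\cC_{c_1\ell_0}(z_0)$. On this cylinder $|\omega_L|\le M$. Take
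\[ r=c_1\ell_0\min\{1,\mu_L(M)^{1/2}\}. \]
Then $\cC_r^M(z_0)\subset\cC_{c_1\ell_0}(z_0)$, and the first condition in \eqref{small} holds. For $M\ge1$ we have $\mu_L(M)\ge cM^{p_0-2}$. The left side of the second condition is then at most $CM^{1-p_0}\|f\|_{L^lL^q}$. So that condition holds when $M\ge M_*$, for some $M_*\ge1$ independent of $L$. In this case Corollary \ref{intr}(ii) gives
\[ \mathcal E\ge cM^2r^{n+2}\ge c\,\ell_0^{n+2}M^{\lambda_0}. \]
In either case, $\ell^m|\omega_L|\le M_*+C\mathcal E^{1/\lambda_0}$.

\emph{Step 3 (Passage to the limit).} By Step 2, Corollary \ref{intr}(i) applies at every point of $\overline\Omega\times[\tau,T]$ with $M$ and $r$ independent of $L$. This gives the asserted estimate for $\omega_L$.

Along a subsequence, $u_L\rightharpoonup u$ weakly-$*$ in $L^\infty L^2$. Also $\omega_L\to du$ weakly in $L^{p_0}$, and uniformly for $t\ge\tau$, for every $\tau>0$. By Fatou's lemma $du\in L^p$, and the condition defining $X_T$ passes to weak limits. Since $S_L\to S$ locally uniformly, \eqref{unif} and \eqref{energy} give $S_L(\omega_L)\rightharpoonup S(du)$ in $L^{p_1'}$. So $u$ satisfies the weak formulation for test forms in $X^{p_1}$, and these are dense in $X^p$.

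The difference $w$ of two weak solutions lies in $L^p(0,T;X^p)$, and $\partial_tw$ lies in the dual space. Testing with $w$ and using monotonicity gives $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interior}]
Let $B\times I\Subset\Omega\times(0,T)$, with $B$ a ball. Let $u^\eps$, $\Sigma^\eps$ and $f^\eps$ be space-time mollifications of $u$, $aS(du)$ and $f$. Then $\partial_tu^\eps=\delta\Sigma^\eps+f^\eps$. Choose $L\ge1/\eps$ larger than the suprema of $|du^\eps|$ and $|S^{-1}(\Sigma^\eps)|$ on $B\times I$. By (F1) there is $w_\eps\in L^2(I;X_T^2(B))$, with zero initial value, such that
\[ \partial_tw_\eps=\delta\left(aS_L(du^\eps+dw_\eps)-\Sigma^\eps\right)+f-f^\eps . \]
Then $v_\eps=u^\eps+w_\eps$ solves \eqref{eq} with $S_L$ in $B\times I$. We test with $w_\eps$ and use Young's inequality in the form
\[ |S_L(\xi)||\zeta|+|S_L(\zeta)||\xi|\le\kappa\varphi_L(|\xi|)+C(\kappa)\varphi_L(|\zeta|). \]
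By the choice of $L$, this gives
\[ \sup_t\|w_\eps\|_{L^2}^2+\iint\varphi_L(|dv_\eps|)\le C\iint1+|du^\eps|^p+|\Sigma^\eps|^{p'}+|f-f^\eps|^2 . \]
The right side is bounded as $\eps\to0$.

Repeat Steps 2 and 3 with $\ell=\min\{1,\operatorname{dist}(x,\partial B'),(t-t_1)^{1/2}\}$, where $B'\Subset B$ and $t_1\in I$. The forms $dv_\eps$ are locally bounded in $C^\sigma$. A subsequence of $w_\eps$ converges to a weak solution $w\in L^p(I;X_T^p(B))$ of
\[ \partial_tw=\delta\left(aS(du+dw)-aS(du)\right) \]
with zero initial value. By monotonicity $w=0$. Hence $dv_\eps\to du$ locally uniformly.
\end{proof}

\section{Applications}
In this section $\Omega$ is a bounded $C^{2,\alpha}$ domain. We use the following Gaffney type inequality from \cite[Section 4.5]{S1}. Let $1\le k\le n-1$, and let $Z$ be $L^m(\Omega)$ with $1<m<\infty$, or $C^{0,\sigma}(\overline\Omega)$ with $0<\sigma\le\alpha$. If $u,du,\delta u\in Z$, and either $\nu\wedge u=0$ or $\nu\ip u=0$, then $\nabla u\in Z$ and
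\begin{equation}\label{G}
\|\nabla u\|_Z\le C\left(\|du\|_Z+\|\delta u\|_Z+\|u\|_Z\right).
\end{equation}

\subsection{Nonlinear Maxwell systems}
\begin{theorem}\label{pcurl}
Let $1\le k\le n-1$, and let $u$ be the solution in Theorem \ref{global}. Suppose that $u_0$ and $f(t)$ are orthogonal in $L^2$ to $d\psi$ for all $\psi\in C_c^\infty(\Omega)$ in the tangential case, and for all $\psi\in C^\infty(\overline\Omega)$ in the normal case. Then $\delta u=0$, and $u$ and $\nabla u$ are H\"older continuous on $\overline\Omega\times[\tau,T]$ for every $\tau>0$.
\end{theorem}
\begin{remark}
For $n=3$ and $k=1$ this applies to the $p$-curl system for every $p>6/5$. The boundary condition is either $\nu\times H=0$, or $\nu\cdot H=0$ together with $\nu\times\curl H=0$.
\end{remark}
\begin{proof}
Testing with $d\psi$ gives $\delta u=0$, and also $\nu\ip u=0$ in the normal case. Finitely many uses of \eqref{G} and the Sobolev embedding bound $u(t)$ in $C^{1,\sigma}(\overline\Omega)$, uniformly for $t\ge\tau$. Integrating the equation over $(t',t)$ and testing with $u(t)-u(t')$, we get $\|u(t)-u(t')\|_{L^2}^2\le C|t-t'|^{1/2}$. Interpolation between these two bounds finishes the proof.
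\end{proof}

\subsection{Ladyzhenskaya's rotational model}
Let $n=3$, $k=N=1$, $a=1$ and $\mu(s)=\mu_0+\mu_1s^{p-2}$ with $\mu_1>0$. We identify $\omega$ with $\curl u$, so that $-\delta S(\omega)=\curl S(\omega)$. Recall that $(u\cdot\nabla)u=\omega\times u+\nabla|u|^2/2$. Let $\mathcal H$ be the orthogonal complement of the gradients in $L^2(\Omega)$, and let $\mathbb P$ be the projection onto $\mathcal H$. We first consider the slip conditions
\begin{equation}\label{slipbc}
\nu\cdot u=0,\qquad\nu\times\curl u=0\qquad\text{on }\partial\Omega .
\end{equation}
A weak solution is a field in $L^\infty(0,T;\mathcal H)\cap L^p(0,T;W^{1,p})$ which satisfies \eqref{lad} when tested with $\mathcal H\cap W^{1,p}$.

\begin{theorem}\label{slip}
Let $\mu_0>0$, $p\ge11/5$, $T<\infty$ and $f\in L^\infty(\Omega\times(0,T))$. Let $u_0\in C^2(\overline\Omega)$ be divergence free and satisfy \eqref{slipbc}. Then \eqref{lad}, \eqref{slipbc} has a unique weak solution with initial value $u_0$, and $\nabla u$ is H\"older continuous on $\overline\Omega\times[0,T]$. If $f$ is H\"older continuous, then $\partial_tu$, $\nabla^2u$ and $\nabla\pi$ are continuous in $\Omega\times(0,T)$.
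\end{theorem}
\begin{proof}
\emph{Step 1 (Truncation and removal of the pressure).} Let $L>\sup|\curl u_0|$, let $S^L$ correspond to the regular function $\mu^L$, and put $[\xi]_L=\xi\min\{1,L/|\xi|\}$. By (F1) with $Y=\mathcal H\cap X_N^2$, there is a unique solution $u_L$, with initial value $u_0$, of
\[ \partial_tu_L=\delta S^L(\omega_L)+\mathbb PF_L,\qquad F_L=f-[\omega_L]_L\times[u_L]_L . \]
The cross product is orthogonal to $u_L$. So $\sup_t\|u_L\|_{L^2}$ and $\iint\mu^L(|\omega_L|)|\omega_L|^2$ are bounded independently of $L$.

The equation also holds when tested with gradients, and hence with all of $X_N^2$. The field $\widehat u_L=u_L+\int_0^t(I-\mathbb P)F_L$ therefore solves \eqref{eq} with force $F_L$, and $d\widehat u_L=\omega_L$. For $-1<t<0$ put $\widehat u_L=u_0$ and $F_L=\curl S(\curl u_0)$, which is bounded. By \eqref{slipbc}, $\widehat u_L$ is then a solution on $(-1,T)$. By Corollary \ref{intr}, $\omega_L$ is continuous on $\overline\Omega\times(-1,T]$.

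\emph{Step 2 (The velocity).} Let $v\in\mathcal H$ have bounded curl. By \eqref{G}, $v\in W^{1,4}\subset L^\infty$. Apply \eqref{G} with $Z=L^4$ to $\eta v$, where $\eta$ is a cutoff function for a ball of small radius $\rho$. Morrey's inequality gives
\[ \|v\|_{L^\infty}\le C\rho\|\curl v\|_{L^\infty}+C\rho^{-3/4}\|v\|_{L^4}. \]
As $\|v\|_{L^4}^2\le\|v\|_{L^\infty}\|v\|_{L^2}$, we get $\|v\|_{L^\infty}\le C\rho\|\curl v\|_{L^\infty}+C\rho^{-3/2}\|v\|_{L^2}$. Take $\rho=L^{-2/5}$ with $L$ large. As long as $|\omega_L|\le L$, we find
\begin{equation}\label{vel}
|u_L|\le CL^{3/5}\le L,\qquad|F_L|\le CL^{8/5}.
\end{equation}
During this time all truncations are inactive.

\emph{Step 3 (No concentration).} Suppose that for every large $L$ there is a first time $t_L\le T$, and a point $x_L\in\overline\Omega$, with $|\omega_L(x_L,t_L)|=L$. By uniqueness, $u_{L'}=u_L$ on $[0,t_L]$ for $L'>L$. These fields define a single solution on $[0,T^*)$, where $T^*=\sup t_L$. Its vorticity $\omega$ satisfies $\varphi(|\omega|)\in L^1(\Omega\times(-1,T^*))$.

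Use Corollary \ref{intr} at $z_L=(x_L,t_L)$ with $l=q=\infty$, $M=L$ and $r=c_2L^{-2/5}$. By \eqref{vel},
\[ \frac{r\sup|F_L|}{L\mu(L)}\le Cc_2L^{11/5-p}\le Cc_2 . \]
So \eqref{small} holds for a fixed small $c_2$ and all large $L$. It follows that
\[ \iint_{\cC_r^L(z_L)}\varphi(|\omega|)\ge cL^2r^5=c\,c_2^5 . \]
The measure of these cylinders tends to zero, which contradicts the integrability of $\varphi(|\omega|)$.

Hence $|\omega_L|<L$ on $\overline\Omega\times[0,T]$ for some large $L$, and $u=u_L$ solves \eqref{lad}. Its pressure is given by $\nabla(\pi+|u|^2/2)=(I-\mathbb P)F$, where $F=f-\omega\times u$. By Theorem \ref{global} on $(-1,T)$, $\omega$ is H\"older continuous on $\overline\Omega\times[0,T]$. The proof of Theorem \ref{pcurl} gives the same for $\nabla u$.

\emph{Step 4 (Uniqueness and second derivatives).} Any weak solution $v$ lies in $L^{5p/3}(\Omega\times(0,T))$. Since $p\ge11/5$, we have $v\otimes v\in L^{p'}$. We may thus test with $v-u$, and we obtain
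\[ \tfrac{d}{dt}\|v-u\|_{L^2}^2\le2\|\nabla u\|_{L^\infty}\|v-u\|_{L^2}^2 . \]
So $v=u$.

If $f$ is H\"older continuous, so are $F$ and $\mathbb PF$. A spatial difference quotient $w=D_hu$ is bounded and divergence free, and it solves
\[ \partial_tw=\delta(A_h\,dw)+d\delta w+D_h\mathbb PF,\qquad A_h=\int_0^1DS(\omega+\tau hD_h\omega)\,d\tau . \]
The matrices $A_h\ge\mu_0I$ are H\"older continuous uniformly in $h$, and the system satisfies the Legendre--Hadamard condition by \eqref{alg}. The last term is a derivative of a uniformly H\"older continuous field. The interior Schauder estimate for parabolic systems in divergence form \cite{Sc} bounds $\nabla w$ locally in a H\"older norm. Hence $\nabla^2u$ is continuous, and so is $\partial_tu$ by the equation.
\end{proof}

Finally we consider the no-slip condition. Let $\mathcal V$ be the closure in $W^{1,p}$ of the divergence free fields in $C_c^\infty(\Omega)$.

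\begin{theorem}\label{noslip}
Let $\mu_0\ge0$, $p\ge4$ and $f\in L^\infty(\Omega\times(0,T))$. Let $u\in L^\infty(0,T;\mathcal H)\cap L^p(0,T;\mathcal V)$ satisfy \eqref{lad} when tested with $\mathcal V$. Then $\nabla u$ is locally H\"older continuous in $\Omega\times(0,T)$.
\end{theorem}
\begin{proof}
Since $W^{1,p}\subset L^\infty$ and $p\ge4$, the field $F=f-\omega\times u$ lies in $L^2(\Omega\times(0,T))$. On $\mathcal V$ we have $\|\nabla v\|_{L^p}\le C\|\curl v\|_{L^p}$. So the functional $\int W(\curl v)$, with $W$ as in Lemma \ref{time} and with the value $+\infty$ outside $\mathcal V$, is convex and lower semicontinuous on $\mathcal H$.

By uniqueness for monotone equations, $u$ is the gradient flow of this functional with force $\mathbb PF$. By the smoothing theorem \cite[Th\'eor\`eme 3.6]{Br}, for each $\tau>0$ the functional is bounded along the flow on $(\tau,T)$, and $\partial_tu\in L^2(\Omega\times(\tau,T))$. Hence $F\in L^\infty(\tau,T;L^4)$.

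The distribution $G=F-\partial_tu+\delta S(\omega)$ lies in $L^2(\tau,T;W^{-1,p'})$. It satisfies $dG=0$ and $\delta G=\delta F$, so $\Delta G=d\delta F$. By interior elliptic regularity, $G\in L^2(\tau,T;L^2_{\rm loc})$. Then $\widehat u=u+\int_\tau^tG$ solves \eqref{eq} with force $F$, and $d\widehat u=\omega$.

Theorem \ref{interior}, with $l=\infty$ and $q=4$, shows that $\omega$ is locally H\"older continuous. As $\Delta u=\delta\omega$, the fields $u(t)$ are locally bounded in $C^{1,\sigma}$. Interpolation with $\partial_tu\in L^2$ gives the claim.
\end{proof}

\section{Appendix: Flattening the boundary}
\begin{lemma}\label{flat}
Let $\mu$ be normalized. Suppose that $\Omega\cap B_1=\{x\in B_1:x_n>\gamma(x')\}$, where $\gamma\in C^1$, $\gamma(0)=0$ and $|\nabla\gamma|\le\eps$, with $\eps\le1/4$ small depending on $n$. Put $\Phi(x)=(x',x_n+\gamma(x'))$. Let $v$ be a local solution of $\partial_tv=a_0\delta S(dv)$ in $\cC_{2/3}$ with $\|dv\|_{L^2}+\|\partial_tv\|_{L^2}\le K$. Then there is a form $\widetilde v$ on $Q_{1/2}$ such that:
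\begin{itemize}
\item[(i)] $\widetilde v\in L^2$, $\|d\widetilde v\|_{L^2}\le CK$, and $|d\widetilde v-(dv)\circ\Phi|\le C\eps|(dv)\circ\Phi|$ for $x_n>0$;
\item[(ii)] $\partial_t\widetilde v=a_0\delta S(d\widetilde v)+h+\delta H$ in $Q_{1/2}$, with $\|h\|_{L^2}+\|H\|_{L^2}\le C\eps(1+K)$.
\end{itemize}
\end{lemma}
\begin{proof}
On the upper half of $Q_{1/2}$ set $\widetilde v=\Phi^*v$. Pullback by $\Phi$ commutes with $d$ and preserves the local spaces $X_T^2$ and $X_N^2$. Also $\det D\Phi=1$. For a form $\phi$ of any degree we have $((\Phi^{-1})^*\phi)\circ\Phi=\Theta\phi$, where $\Theta(x)$ is linear and $|\Theta-I|\le C\eps$. This gives the pointwise bound in (i). The weak formulation becomes
\[ \iint\langle\Theta\partial_t\widetilde v,\Theta\phi\rangle+a_0\langle S(\Theta d\widetilde v),\Theta d\phi\rangle=0 . \]
So (ii) holds on the upper half, for test forms satisfying the boundary condition on $\{x_n=0\}$, with
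\[ h=(I-\Theta^T\Theta)\partial_t\widetilde v,\qquad H=a_0\left(\Theta^TS(\Theta d\widetilde v)-S(d\widetilde v)\right). \]
By \eqref{mono}, $|H|\le C\eps|S(d\widetilde v)|\le C\eps(1+|d\widetilde v|)$.

Let $\mathcal R(x)=(x',-x_n)$. Extend $\widetilde v$, $h$ and $H$ to the lower half by $-\mathcal R^*$ in the tangential case and by $+\mathcal R^*$ in the normal case. In the first case the extension of $\widetilde v$ is $v_0-\mathcal R^*v_0$, where $v_0$ is the extension by zero. In the second case the tangential part has no jump across $\{x_n=0\}$, as one sees by approximating with forms that are smooth up to this plane. In both cases $d\widetilde v\in L^2$, and it is the corresponding reflection of its restriction to the upper half.

The map $\pm\mathcal R^*$ is an isometry which commutes with $d$ and $S$. Testing the extended system with $\phi\in C_c^\infty(B_{1/2})$ therefore amounts to testing on the upper half with $\phi\pm\mathcal R^*\phi$. This form is admissible, because $e^n\wedge(\phi-\mathcal R^*\phi)=0$ on $\{x_n=0\}$, and no condition is required in the normal case.
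\end{proof}

\begin{thebibliography}{99}
\bibitem{BDGLS} V. B\"ogelein, F. Duzaar, U. Gianazza, N. Liao and C. Scheven, Schauder estimates for parabolic $p$-Laplace systems, preprint (2025).
\bibitem{Br} H. Br\'ezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
\bibitem{CD} Y.-Z. Chen and E. DiBenedetto, Boundary estimates for solutions of nonlinear degenerate parabolic systems, \emph{J. Reine Angew. Math.} 395 (1989), 102--131.
\bibitem{CDK} G. Csat\'o, B. Dacorogna and O. Kneuss, \emph{The pullback equation for differential forms}, Birkh\"auser, 2012.
\bibitem{DP} G. Da Prato, Spazi $\mathcal L^{(p,\theta)}(\Omega,\delta)$ e loro propriet\`a, \emph{Ann. Mat. Pura Appl.} 69 (1965), 383--392.
\bibitem{DB} E. DiBenedetto, \emph{Degenerate parabolic equations}, Springer, 1993.
\bibitem{DF} E. DiBenedetto and A. Friedman, H\"older estimates for nonlinear degenerate parabolic systems, \emph{J. Reine Angew. Math.} 357 (1985), 1--22.
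\bibitem{DE} L. Diening and F. Ettwein, Fractional estimates for non-differentiable elliptic systems with general growth, \emph{Forum Math.} 20 (2008), 523--556.
\bibitem{H1} C. Hamburger, Regularity of differential forms minimizing degenerate elliptic functionals, \emph{J. Reine Angew. Math.} 431 (1992), 7--64.
\bibitem{H2} C. Hamburger, The heat flow in nonlinear Hodge theory, \emph{Adv. Math.} 190 (2005), 360--424.
\bibitem{KM} T. Kuusi and G. Mingione, New perturbation methods for nonlinear parabolic problems, \emph{J. Math. Pures Appl.} 98 (2012), 390--427.
\bibitem{La} O. A. Ladyzhenskaya, New equations for the description of the motions of viscous incompressible fluids, and global solvability for their boundary value problems, \emph{Trudy Mat. Inst. Steklov} 102 (1967), 85--104.
\bibitem{Li} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.
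\bibitem{MNRR} J. M\'alek, J. Ne\v{c}as, M. Rokyta and M. R\r{u}\v{z}i\v{c}ka, \emph{Weak and measure-valued solutions to evolutionary PDEs}, Chapman \& Hall, 1996.
\bibitem{Mi} M. Misawa, Local H\"older regularity of gradients for evolutional $p$-Laplacian systems, \emph{Ann. Mat. Pura Appl.} 181 (2002), 389--405.
\bibitem{Sc} W. Schlag, Schauder and $L^p$ estimates for parabolic systems via Campanato spaces, \emph{Comm. Partial Differential Equations} 21 (1996), 1141--1175.
\bibitem{S1} S. Sil, Regularity for elliptic systems of differential forms and applications, \emph{Calc. Var. Partial Differential Equations} 56 (2017), Paper No. 172. The arXiv text of December 2017 is headed \emph{Calculus of Variations: A Differential Form Approach}.
\bibitem{S2} S. Sil, Nonlinear Stein theorem for differential forms, \emph{Calc. Var. Partial Differential Equations} 58 (2019), Paper No. 154.
\bibitem{Tr} N. S. Trudinger, Pointwise estimates and quasilinear parabolic equations, \emph{Comm. Pure Appl. Math.} 21 (1968), 205--226.
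\bibitem{Uh} K. Uhlenbeck, Regularity for a class of non-linear elliptic systems, \emph{Acta Math.} 138 (1977), 219--240.
\bibitem{Y1} H.-M. Yin, On a $p$-Laplacian type of evolution system and applications to the Bean model in the type-II superconductivity theory, \emph{Quart. Appl. Math.} 59 (2001), 47--66.
\bibitem{Y2} H.-M. Yin, Regularity of weak solution to a $p$-curl-system, \emph{Differential Integral Equations} 19 (2006), 361--368.
\bibitem{YLZ} H.-M. Yin, B. Q. Li and J. Zou, A degenerate evolution system modeling Bean's critical-state type-II superconductors, \emph{Discrete Contin. Dyn. Syst.} 8 (2002), 781--794.
\end{thebibliography}
\end{document}
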